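\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand\E{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Low-Degree Moments and Eigenvalue Tests under Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Low-Degree Hypothesis predicts that a random matrix whose low-degree moments look Gaussian cannot be efficiently told apart from a Gaussian matrix once noise is added. Chen and Li recently proved this for tests which read only the eigenvalues, at any fixed noise level. We ask how many moments are needed when the noise level $\eps$ tends to zero with the dimension $n$. For $n^{-1/500}\le\eps\le1$ we show that the critical degree has order
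$$\eps^{-1}\log n+\eps^{-2}.$$
Above this order no function of the eigenvalues outperforms low-degree polynomials. Below it we construct a conjugation-invariant ensemble which mimics the moments of the Gaussian orthogonal or unitary ensemble, but whose noisy spectrum is recognized in polynomial time. The term $\eps^{-2}$ comes from hiding an error-correcting code in the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question from average-case complexity: \emph{how many moments of a random matrix must look Gaussian to force its spectrum to look Gaussian after a small amount of noise is added?} The terms are defined in the next section. For $n\times n$ matrices and fixed noise, degree $O(\log n)$ is known to suffice. Noise of level $\eps$ damps information of degree $D$ by a factor $e^{-\eps D}$, so one might expect degree $\eps^{-1}\log n$ to suffice in general. This is false. We show that the correct order is $\eps^{-1}\log n+\eps^{-2}$, for all $\eps$ down to a fixed negative power of $n$. Theorem \ref{main} gives the exact statement.

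The theorem concerns a single noisy matrix, but its proof is dynamical. We regard the noise as Dyson Brownian motion and show that the law of the whole spectrum is governed by a comparatively short list of traces of Chebyshev polynomials. These traces behave like independent Gaussian channels. About $1/\eps$ of them carry information through the noise, and most of those have degree about $1/\eps$.

\section{Low-Degree Statistics of Random Matrices}

We first fix notation and describe the earlier work.

\subsection{The Gaussian ensembles}
Fix $\beta\in\{1,2\}$. Matrices are $n\times n$, real symmetric if $\beta=1$ and Hermitian if $\beta=2$. Let $Q$ be the law with density proportional to $\exp(-\beta n\tr X^2/4)$, that is, the GOE or GUE. Its limiting spectral distribution is the semicircle law $\sigma$ on $[-2,2]$. For a law $P$ on matrices, $T_\eps P$ denotes the law of
$$e^{-\eps}X+\sqrt{1-e^{-2\eps}}\,G,\qquad X\sim P,\quad G\sim Q\ \text{ independent}.$$
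An \emph{eigenvalue test} is a measurable function of the ordered eigenvalues with values in $[0,1]$. A law is \emph{invariant} if it is unchanged by orthogonal, respectively unitary, conjugation.

\subsection{The Low-Degree Hypothesis}
Write $\sd$ for standard deviation. The degree $D$ \emph{advantage} of $P$ is
$$\Adv_D(P)=\sup_f\frac{\E_Pf-\E_Qf}{\sd_Qf},$$
where $f$ runs over nonconstant real polynomials of degree at most $D$ in the real coordinates of the matrix. It is infinite if $P$ lacks the required moments. The following is an informal version of a conjecture of Hopkins \cite{Ho}, with the noise model of Holmgren and Wein \cite{HW}.

\begin{conj}[Low-Degree Hypothesis]
If $P$ is sufficiently symmetric and $\Adv_D(P)=O(1)$ for $D=(\log n)^{1+\Omega(1)}$, then for fixed $\eps>0$ no polynomial-time test distinguishes $T_\eps P$ from $Q$ with error $o(1)$.
\end{conj}

For graphs with permutation symmetry the corresponding statement is now known to fail. Buhai, Hsieh, Jain and Kothari \cite{BHJK} refuted the quasi-polynomial version, and Mao \cite{Ma} the polynomial-time version. This makes it important to know which algorithms a bound on the advantage really excludes. Eigenvalue tests are a basic case.

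\subsection{Eigenvalue tests: what is known}
Hsieh, Kane, Kothari, Li, Mohanty and Tiegel \cite{HKKLMT} began the systematic study of this problem. For permutation-invariant laws on Boolean vectors they showed that vanishing advantage in degree $C\eps^{-1}\log n$ excludes all tests. For Gaussian matrices they treated subgraph counts of bounded size, and pointed to spectral methods as a further goal. Chen and Li proved the following.

\begin{thm}[Chen and Li \cite{CL}]\label{chenli}
Let $\beta=1$ and fix $\eps>0$. There is a constant $C=C(\eps)$ such that if $\Adv_{C\log n}(P)\to0$, then the total variation distance between the spectra of $T_\eps P$ and $Q$ tends to zero.
\end{thm}

They also showed that the conclusion does not extend to eigenvectors. A quantitative comparison of the same kind appears in \cite{SDP}. In the opposite direction, \cite{BHJK} gives two invariant laws with vanishing advantage in degree $n^{\Omega(1)}$ which are distinguished by the top eigenvalue. The null law in that example is not Gaussian.

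\section{Main Result}

We determine the order of the critical degree when $\eps$ depends on $n$. To our knowledge this was open. In particular, we know of no earlier example showing that degree $\eps^{-1}(\log n)^{O(1)}$ can be insufficient for eigenvalue tests against $Q$. Below, all objects depend on $n$ and $n\to\infty$.

\begin{thm}\label{main}
There are absolute constants $0<c<C$ with the following property. Let $n^{-1/500}\le\eps\le1$ and put
$$D_*=\frac{\log n}{\eps}+\frac1{\eps^2}.$$
\begin{enumerate}
\item[(i)] Let $D\ge CD_*$, and let $P$ be any law for which $\delta=\Adv_D(P)$ is bounded. Then every eigenvalue test $\varphi$ satisfies
$$|\E_{T_\eps P}\,\varphi-\E_Q\,\varphi|\le\delta\,\sd_Q\varphi+o(1).$$
\item[(ii)] There is an invariant law $P$ with $\Adv_D(P)\le n^{-1/2}$ for all $D\le cD_*$ and all large $n$, and an eigenvalue test $\varphi$ computable in $n^{O(1)}$ arithmetic operations, such that
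$$\E_{T_\eps P}\,\varphi\to1,\qquad \E_Q\,\varphi\to0.$$
\end{enumerate}
\end{thm}

Part (i) bounds the total variation distance between the spectra by $\delta/2+o(1)$. It also shows that bounded advantage prevents detection with vanishing error. If $P$ is invariant, the spectrum is a sufficient statistic, so these conclusions hold for all tests of the matrix. The case of fixed $\eps$, $\beta=1$ and $\delta\to0$ is Theorem \ref{chenli}, and we claim no novelty for it.

The new regime is $\eps=o(1/\log n)$. For example, if $\eps=n^{-a}$ with $0<a\le1/500$, the critical degree has order $n^{2a}$. It has this order both for polynomial-time tests and for unrestricted ones.

\section{Chebyshev traces}

\subsection{Outline of approach}
Traces of Chebyshev polynomials are asymptotically independent Gaussians under $Q$ (Johansson \cite{Jo}), and in the limit they evolve as independent Ornstein--Uhlenbeck processes (Cabanal-Duvillard \cite{CD}). This section gives quantitative versions, valid for $n^{\Omega(1)}$ traces at once.

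For part (i) we divide the noise into four equal portions. The first makes the spectrum regular. The second makes the joint law of the traces comparable to its law under $Q$. During the third, two spectra with nearly equal traces are drawn together by a coupling. The fourth converts this closeness into closeness in total variation. For part (ii) we make the signs of the traces spell a codeword.

Throughout, $n$ is large and
\begin{equation}\label{param}
J=\lfloor n^{1/200}\rfloor,\qquad K=2J^{24},\qquad t=\eps/4.
\end{equation}
Thus $D_*=o(J)$, $K^5\le n$, and $Jt\gg n^{3/1000}$. Implied constants are absolute, except that they may depend on the implied constants in a hypothesis and on a bound for $\delta$.

\subsection{Review of Dyson Brownian motion}
Let $X_s$ be the matrix Ornstein--Uhlenbeck process with generator
$$L=\frac{2}{\beta n}\Delta-X\cdot\nabla,$$
where the Laplacian is taken in the Frobenius norm. It is reversible for $Q$, and $X_s\sim T_sP$ if $X_0\sim P$. The semigroup preserves degrees and contracts variances, so
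\begin{equation}\label{mono}
\Adv_D(T_sP)\le\Adv_D(P).
\end{equation}
The ordered eigenvalues have the law of the solution of
\begin{equation}\label{dbm}
d\lambda_i=\frac{2}{\sqrt{\beta n}}\,dB_i+\Big(-\lambda_i+\frac2n\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}\Big)ds.
\end{equation}
From distinct initial points this equation has a unique strong solution, without collisions. See \cite[Sec.~4.3]{AGZ}; our version follows by a deterministic rescaling of space and time.

\subsection{The generator in trace coordinates}
Define polynomials $C_k$ and $U_k$ by
$$C_k(z+z^{-1})=z^k+z^{-k},\qquad U_k(z+z^{-1})=\frac{z^{k+1}-z^{-k-1}}{z-z^{-1}}.$$
The $U_k$, $k\ge0$, form an orthonormal basis of $L^2(\sigma)$, and $C_k'=kU_{k-1}$. For $|x|\le2+k^{-2}$ we have $U_{k-1}(x)\ll k$ and $U_{k-1}'(x)\ll k^3$. Put $\theta=2/\beta-1$ and
$$\tau_k(X)=\tr C_k(X)+n\one_{k=2}-\theta\one_{k\text{ even}}\qquad(k\ge1).$$
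In the next display a prime means that the index moves in steps of two, ending at the upper limit. Set $S_0=0$ and
\begin{gather*}
S_a=\tr U_a(X)={\sum_{1\le j\le a}}'(\tau_j+\theta\one_{j\text{ even}})\quad(a\ge1),\qquad
S_{jk}={\sum_{|j-k|\le a\le j+k-2}}'S_a,\\
R_k=\sum_{a+b=k-2}S_aS_b+\theta{\sum_{0\le a\le k-2}}'(a+1)S_a.
\end{gather*}
We claim that
\begin{equation}\label{gen}
L\tau_k=-k\tau_k+\frac knR_k,\qquad
\frac1n\tr U_{j-1}(X)U_{k-1}(X)=\one_{j=k}+\frac{S_{jk}}n.
\end{equation}
The second identity is the product formula for the $U_k$. For the first, \eqref{dbm} gives, for a polynomial $f$,
$$L\tr f=-\sum_i\lambda_if'(\lambda_i)+\frac1n\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}+\frac\theta n\tr f'',$$
with diagonal terms read as derivatives. Take $f=C_k$ and use the identities
\begin{gather*}
xU_{k-1}=U_k+U_{k-2},\qquad C_k=U_k-U_{k-2},\qquad U_{k-1}'={\sum_{0\le a\le k-2}}'(a+1)U_a,\\
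\frac{U_{k-1}(x)-U_{k-1}(y)}{x-y}=\sum_{a+b=k-2}U_a(x)U_b(y).
\end{gather*}

Regard $\tau_1,\tau_2,\dots$ also as indeterminates, with $\tau_k$ of \emph{weight} $k$. Let $\cP_d$ be the space of polynomials of weight at most $d$. Evaluated on matrices, its elements give exactly the conjugation-invariant polynomials of degree at most $d$. By \eqref{gen} and the chain rule, $L$ acts on $\cP_d$ as $L_0+L_1$, where
\begin{equation}\label{split}
L_0=\sum_k\Big(\frac{2k^2}\beta\partial_k^2-k\tau_k\partial_k\Big),\qquad
L_1=\frac1n\sum_kkR_k\partial_k+\frac2{\beta n}\sum_{j,k}jkS_{jk}\partial_j\partial_k.
\end{equation}
The operator $L_0$ is self-adjoint for the law $\gamma$ under which the $\tau_k$ are independent centered Gaussians of variance $2k/\beta$.

\subsection{Gaussian approximation}
The next two lemmas are proved in Appendix \ref{appA}. We write $\|F\|_Q$ and $\|F\|_\gamma$ for $L^2$ norms.

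\begin{lem}\label{moments}
\begin{enumerate}
\item[(a)] If $q$ is even and $kq\le n^{1/4}$, then $\E_Q\tau_k^q\le(4kq)^{q/2}$.
\item[(b)] Let $1\le d\le M$, $d^4M\le n$ and $0\le s\le1$. If $|\tau_j(A)|\le Me^{js}$ for $j\le2d$, then $\E[\tau_k(X_s)^2\mid X_0=A]\ll M^2$ for $k\le d$.
\end{enumerate}
\end{lem}

\begin{lem}\label{gram}
For every $F\in\cP_J$,
$$\tfrac12\|F\|_\gamma\le\|F\|_Q\le2\|F\|_\gamma,\qquad|\E_QF-\E_\gamma F|\le n^{-3/4}\|F\|_\gamma.$$
\end{lem}

We also need a pathwise approximation.

\begin{lem}\label{channel}
Let $M\ge1$ and $s>0$. Suppose $\E\tau_j(X_v)^2\ll M^2$ for $j\le2J$ and $0\le v\le s$. On an extension of the probability space there are independent centered Gaussians $Z_1,\dots,Z_J$, independent of $X_0$, with variances $(2k/\beta)(1-e^{-2ks})$, such that
$$\E\,|\tau_k(X_s)-e^{-ks}\tau_k(X_0)-Z_k|\ll J^3M^2/n\qquad(k\le J).$$
\end{lem}

\begin{proof}
By \eqref{gen}, $\Gamma=(\one_{j=k}+S_{jk}/n)_{j,k\le J}$ is a Gram matrix. The martingale parts of $\tau_j$ and $\tau_k$ have covariation rate $4jk\Gamma_{jk}/\beta$. The representation theorem \cite[Thm.~3.4.2]{KS} therefore gives a standard Brownian motion $B$ in $\RR^J$, independent of $X_0$, with
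$$d\tau_k=\Big(-k\tau_k+\frac knR_k\Big)dv+\frac{2k}{\sqrt\beta}(\Gamma^{1/2}dB)_k.$$
Take $Z_k=(2k/\sqrt\beta)\int_0^se^{-k(s-v)}dB_k$. Since $\E|R_k|\ll J^3M^2$, the term $R_k$ contributes $O(J^3M^2/n)$ to the error. Since $(\Gamma^{1/2}-I)^2\preceq(\Gamma-I)^2$, the remaining stochastic integral has second moment
$$\ll k\,n^{-2}\sup_v\sum_{j\le J}\E S_{jk}^2\ll J^6M^2/n^2.\qedhere$$
\end{proof}

\section{Agreement above the threshold}

In this section $P$ satisfies the hypothesis of Theorem \ref{main}(i). The advantage increases with the degree, so we may assume $D=\lceil CD_*\rceil\le J$.

\subsection{Regularization}

\begin{lem}\label{reg}
There is a law $P'$ at total variation distance $o(1)$ from $P$ such that, for $X_0\sim P'$,
\begin{equation}\label{second}
\E\tau_k(X_s)^2\ll K^2\qquad(k\le K,\ t\le s\le4t).
\end{equation}
The same bound holds for $X_0\sim Q$.
\end{lem}

\begin{proof}
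The claim for $Q$ follows from Lemma \ref{moments}(a). Let $d$ be the least even integer with $dt\ge\log4n$. If $C$ is large then $2d\le D$. For $k\le d$ we therefore have
$$\E_P\tau_k^2\le\E_Q\tau_k^2+\delta\|\tau_k^2\|_Q\ll k.$$
The event $\max_{k\le d}|\tau_k|\le K$ thus has probability $1-o(1)$. Let $P'$ be $P$ conditioned on it.

Write the eigenvalues as $z_i+z_i^{-1}$ with $|z_i|\ge1$. As $d$ is even, on this event
\begin{equation}\label{outliers}
\sum_i|z_i|^d\le\tr C_d+3n\le4n.
\end{equation}
For $j>d$ it follows that $|\tau_j|\le2(4n)^{j/d}+1\le3e^{jt}$. Hence $|\tau_j|\le Ke^{js}$ for all $j$ and all $s\ge t$. Now apply Lemma \ref{moments}(b) with both parameters equal to $K$.
\end{proof}

\subsection{The noisy traces}
Let $Z$ be an independent Gaussian vector with the law in Lemma \ref{channel} for $s=t$, and put
\begin{equation}\label{Y}
Y=\big(e^{-kt}\tau_k(X_t)+Z_k\big)_{k\le J}.
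\end{equation}
Let $\nu$ be the law of $Y$ when $X_0\sim P'$, and let $\nu_0$ be its law when $X_0\sim Q$.

\begin{prop}\label{sandwich}
Uniformly over measurable $\psi:\RR^J\to[0,1]$,
$$\E_\nu\psi\le\E_{\nu_0}\psi+\delta\,\sd_{\nu_0}\psi+o(1).$$
\end{prop}

The proof uses band-limited mollification followed by Taylor expansion, a method of Diakonikolas, Kane and Nelson \cite{DKN}. We apply it separately on dyadic blocks of traces; compare the product constructions in \cite{GOWZ}.

\begin{proof}
Use the coordinates $z_k=\tau_k\,\big((2k/\beta)(e^{2kt}-1)\big)^{-1/2}$. Then $\E[\psi(Y)\mid X_t]=g(z)$, where $g$ is the convolution of a $[0,1]$-valued function with the standard Gaussian density. Let $\ell$ be least with $2^\ell t\ge\log n$. For $0\le j\le\ell$ put
$$\mathcal B_j=\{k:2^{j-1}<k\le2^j\},\qquad x_j=2^jt,\qquad\kappa=\sqrt{\log n}.$$
Note that $\ell\ll\kappa^2$ and $2^\ell\le J$.

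\textbf{Step 1: mollification.} Let $g_0$ be $g$ with the coordinates $k>2^\ell$ set to zero. Then $|g-g_0|^2\le\sum_{2^\ell<k\le J}z_k^2$. Here $z_k^2\ll\tau_k^2/n^2$. By \eqref{second}, $g-g_0\to0$ in probability under $T_tP$ and under $Q$.

Let $p_j$ be the standard Gaussian density on $\RR^{\mathcal B_j}$, and put $\Lambda_j^2=8(2^j+\kappa)$. Let $q_j$ be the $L^2$ projection of $\sqrt{p_j}$ onto angular frequencies $|\xi|\le\Lambda_j/2$. Then $q_j^2$ is nonnegative, has mass at most one, and has frequencies in $|\xi|\le\Lambda_j$. With $b=|\mathcal B_j|\le2^j$, Plancherel's theorem gives
$$\|q_j^2-p_j\|_1\le2\,\mathbb P(\chi^2_b>\Lambda_j^2)^{1/2}\le2\big(2^{b/2}e^{-\Lambda_j^2/4}\big)^{1/2}\le2e^{-\kappa}.$$
Replace each $p_j$ by $q_j^2$ in the convolution defining $g_0$, and call the result $g_1$. Then $0\le g_1\le1$ and $\|g_1-g_0\|_\infty\le2(\ell+1)e^{-\kappa}=o(1)$.

\textbf{Step 2: a polynomial majorant.} For a large absolute constant $C_1$ put
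$$u_j=\Big(\frac1t+\frac\kappa{x_j}\Big)e^{-x_j/4},\qquad d_j=2\lceil C_1u_je^{x_j/8}\rceil,\qquad
\rho_j=\frac{(\Lambda_j|z_{\mathcal B_j}|)^{d_j}}{d_j!}.$$
Each $\rho_j$ is a polynomial, since $d_j$ is even. Let $\Pi_j$ denote Taylor expansion at $z_{\mathcal B_j}=0$ to total degree less than $d_j$ in that block. Put $f=\Pi_0\cdots\Pi_\ell\,g_1$.

By Bernstein's inequality, a derivative along a unit vector in block $j$ multiplies the supremum norm by at most $\Lambda_j$. Taylor's formula with integral remainder therefore gives
$$\Big|\prod_{j\in S}(I-\Pi_j)g_1\Big|\le\prod_{j\in S}\rho_j$$
for every set $S$ of blocks. Writing $\Pi_j=I-(I-\Pi_j)$ and expanding, we obtain
$$|f-g_1|\le\rho:=\prod_j(1+\rho_j)-1.$$
Both $f$ and $\rho$ have weight at most
$$\sum_{j\le\ell}2^jd_j\ll2^\ell+\sum_j\Big(\frac{x_j}{t^2}+\frac\kappa t\Big)e^{-x_j/8}
\ll\frac{\log n}t+\frac1{t^2}+\frac{\kappa\log(1/t)}t\ll D_*.$$
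The last step uses $\kappa\log(1/t)\ll\kappa^2+1/t$. So $f,\rho\in\cP_D$ if $C$ is large.

\textbf{Step 3: the error is small.} Under $\gamma$ the $z_k$ are independent, with variance at most $(e^{x_j}-1)^{-1}$ on $\mathcal B_j$. Since $\E(\chi_b^2)^d\le(b+2d)^d$,
$$\|\rho_j\|_\gamma^2\le\bigg(\frac{e^2\Lambda_j^2(2^j+2d_j)}{d_j^2(e^{x_j}-1)}\bigg)^{d_j}.$$
We have $u_j=(2^j+\kappa)x_j^{-1}e^{-x_j/4}$, so the bracket is $O(u_j^2/d_j^2+u_j/d_j)$. For large $C_1$ it is at most $\frac14e^{-x_j/8}$, and then $\|\rho_j\|_\gamma\le2^{-d_j}e^{-x_j/8}$.

If $x_j\le\log\kappa$ then $d_j\ge\sqrt\kappa$. Hence
$$\sum_j\|\rho_j\|_\gamma\ll\kappa^22^{-\sqrt\kappa}+\kappa^{-1/8}=o(1).$$
By Lemma \ref{gram} and the independence of the blocks,
$$\|\rho\|_Q\le2\Big(\prod_j(1+\|\rho_j\|_\gamma)-1\Big)=o(1).$$

Now $g_1\le f+\rho\le g_1+2\rho$. Applying \eqref{mono} to $f+\rho$ gives
$$\E_{T_tP}\,g_1\le\E_Qg_1+\delta\,\sd_Qg_1+2(1+\delta)\|\rho\|_Q.$$
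By Step 1 and Lemma \ref{reg} we may replace $g_1$ by $g$ and $P$ by $P'$ at a cost $o(1)$. Finally $\sd_Qg\le\sd_{\nu_0}\psi$ by Jensen's inequality.
\end{proof}

\subsection{Coupling the spectra}
Let $\lambda(s)$ and $\mu(s)$ solve \eqref{dbm} with the same Brownian motion. This is the coupling of Bourgade, Erd\H os, Yau and Yin \cite{BEYY}. Put
$$u=\lambda-\mu,\qquad V=n|u|^2,\qquad\Delta_k=\tau_k(\lambda)-\tau_k(\mu),\qquad W=\sum_{k\le J}\Delta_k^2.$$
Subtracting the two equations gives
\begin{equation}\label{energy}
V'=-2V-2\mathcal E,\qquad\mathcal E=\sum_{i\ne j}\frac{(u_i-u_j)^2}{(\lambda_i-\lambda_j)(\mu_i-\mu_j)}\ge0.
\end{equation}
Call a spectrum \emph{regular} if its points are distinct and $|\tau_k|\le K^2$ for all $k\le K$. The next lemma, proved in Appendix \ref{appB}, says that the first $J$ traces are determining modes in the sense of Foias and Prodi \cite{FP}.

\begin{lem}\label{dirichlet}
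If $\lambda$ and $\mu$ are regular, then $|\lambda_i|,|\mu_i|\le2+J^{-6}$ and $|u_i|\le2J^{-6}$ for all $i$, and
$$\mathcal E\ge\frac J{32}(V-4W).$$
\end{lem}

\begin{prop}\label{contract}
Suppose both processes start from distinct points and satisfy $\E\tau_k^2\ll K^2$ for $k\le K$ and $0\le s\le t$. Suppose also that $\E|\Delta_k(0)|\ll J^{-2}$ for $k\le J$. Then $V(t)\le8/J$ with probability $1-o(1)$.
\end{prop}

\begin{proof}
At each time, both spectra are regular except with probability $O(1/K)$. For $k\le J$,
$$d\Delta_k=\Big(-k\Delta_k+\frac kn\big(R_k(\lambda)-R_k(\mu)\big)\Big)ds+\frac2{\sqrt{\beta n}}\sum_i\big(C_k'(\lambda_i)-C_k'(\mu_i)\big)dB_i.$$
When both spectra are regular, the quadratic variation has rate $O(k^8J^{-12})=O(J^{-4})$. In all cases, by \eqref{gen}, the rate is
$$\ll k^2\big(1+|S_{kk}(\lambda)|/n+|S_{kk}(\mu)|/n\big).$$
Its expectation is therefore $\ll J^{-4}+J^2/K+J^4K/n\ll J^{-4}$. The terms $R_k$ contribute $O(J^3K^2/n)$ to $\E|\Delta_k|$. It follows that $\E|\Delta_k(s)|\ll J^{-2}$, and so $\E\sqrt{W(s)}\ll J^{-1}$, for $s\le t$.

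Call a time \emph{good} if both spectra are regular and $W\le1/J$. Each time is good with probability $1-O(J^{-1/2})$. By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ the time $0$ is good and the good times in $[0,t]$ have measure at least $t/2$. On this event $V(0)\le n^2$.

Suppose that on this event $V(t)>8/J$. Since $V$ is nonincreasing, $V>8W$ at every good time. At those times \eqref{energy} and Lemma \ref{dirichlet} give $V'\le-JV/32$. Thus $V(t)\le n^2e^{-Jt/64}<8/J$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
For a spectrum $\lambda$ put
$$\Phi(\lambda)=\E[\varphi(X_{2t})\mid X_0=\diag\lambda].$$
Apply Lemma \ref{channel} on the time interval $[t,2t]$, using \eqref{second}. For each of the initial laws $P'$ and $Q$, this realizes the vector $Y$ of \eqref{Y} jointly with $X_{2t}$ so that
\begin{equation}\label{close}
\E|\tau_k(X_{2t})-Y_k|\ll J^3K^2/n\ll J^{-2}\qquad(k\le J).
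\end{equation}
Let $\psi(y)$ and $\psi_0(y)$ be the conditional expectations of $\Phi(X_{2t})$ given $Y=y$ in the two cases. Then
$$\E_{T_\eps P}\,\varphi=\E_\nu\psi+o(1),\qquad\E_Q\varphi=\E_{\nu_0}\psi_0,\qquad\sd_{\nu_0}\psi_0\le\sd_Q\varphi.$$

We claim that $\E_\nu|\psi-\psi_0|\to0$. Both $\nu$ and $\nu_0$ have positive densities. Fix a large $H$ and put $\Omega=\{d\nu/d\nu_0\le H\}$. Then $\nu_0(\Omega^c)\le1/H$, and Proposition \ref{sandwich} gives
\begin{equation}\label{defect}
\nu(\Omega^c)\le H^{-1}+\delta H^{-1/2}+o(1)\le\tfrac12.
\end{equation}
Draw $y$ from $\nu$ conditioned on $\Omega$. Draw $\lambda(0)$ and $\mu(0)$ from the two conditional laws of the spectrum of $X_{2t}$ given $Y=y$. The laws of $(y,\lambda(0))$ and $(y,\mu(0))$ are bounded by $2$ and $2H$ times the respective original joint laws. By \eqref{second} and \eqref{close}, Proposition \ref{contract} applies, with constants depending on $H$.

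The matrix processes started at $\diag\lambda(t)$ and $\diag\mu(t)$ have Gaussian laws with equal covariance after a further time $t$. The total variation distance between these laws is $O(\sqrt{V(t)/t})$. This tends to zero in probability, because $Jt\to\infty$. Hence
$$\E|\Phi(\lambda(0))-\Phi(\mu(0))|\to0,\qquad\text{and so}\qquad\int_\Omega|\psi-\psi_0|\,d\nu\to0.$$
Letting $H\to\infty$ in \eqref{defect} proves the claim.

Proposition \ref{sandwich} applied to $\psi_0$ now gives $\E_{T_\eps P}\,\varphi\le\E_Q\varphi+\delta\,\sd_Q\varphi+o(1)$. The same inequality for $1-\varphi$ completes the proof. \qed

\section{A coding construction}

\subsection{From traces to matrices}
We first show that the traces may be prescribed freely in a large box. Let $\mathcal K=[-n^{1/4},n^{1/4}]^{4J}$.

\begin{lem}\label{realize}
There is a continuous map $x:\mathcal K\to\RR^n$ with $\tau_k(\diag x(y))=y_k$ for $k\le4J$.
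\end{lem}

\begin{proof}
Divide $[-2,2]$ into consecutive intervals $I_1,\dots,I_n$ of $\sigma$-measure $1/n$. They have length $O(n^{-2/3})$. Choose $x_i^0\in I_i$. Since $C_k$ has total variation $4k$ on $[-2,2]$, we have $|\tau_k(x^0)|\le4k+1$.

On the cube $\|x-x^0\|_\infty\le n^{-1/2}$, the matrix
$$\Gamma_{jk}(x)=\frac1n\sum_iU_{j-1}(x_i)U_{k-1}(x_i)=\one_{j=k}+O(J^4n^{-1/2})\qquad(j,k\le4J)$$
has an inverse of norm at most $2$. Put $b_k=(y_k-\tau_k(x^0))/k$ and solve
$$\dot x_i=\frac1n\sum_{k\le4J}(\Gamma(x)^{-1}b)_k\,U_{k-1}(x_i)$$
starting from $x^0$. The speed of each coordinate is $O(J^2n^{-3/4})$, so the solution stays in the cube until time $1$. Along it $\dot\tau_k=kb_k$. Take $x(y)$ to be its value at time $1$.
\end{proof}

\begin{prop}\label{transfer}
Let $D\le J$. Let $\pi$ be a law on $\RR^{4J}$ with $\pi(\mathcal K^c)\le n^{-10}$ and
$$\E_\pi F=\E_\gamma F\qquad(F\in\cP_{2D}).$$
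Draw $y$ from $\pi$ conditioned on $\mathcal K$, and let $P$ be the law of a Haar-random conjugate of $\diag x(y)$. Then $\Adv_D(P)\le n^{-1/2}$. Moreover, if $X_0$ is this matrix and $Z$ is as in Lemma \ref{channel} for $s=\eps$, then with probability $1-o(1)$
\begin{equation}\label{received}
\max_{k\le J}|\tau_k(X_\eps)-e^{-k\eps}y_k-Z_k|\le n^{-1/4}.
\end{equation}
\end{prop}

\begin{proof}
Let $f$ have degree at most $D$, with $\E_Qf=0$ and $\|f\|_Q=1$. Its average over conjugations is given by some $F\in\cP_D$ with $\E_QF=0$ and $\|F\|_Q\le1$. By Lemma \ref{gram}, $\|F\|_\pi=\|F\|_\gamma\le2$ and $|\E_\pi F|\le2n^{-3/4}$. Therefore
$$|\E_Pf|\le2\big(|\E_\pi F|+n^{-5}\|F\|_\pi\big)\le n^{-1/2}.$$
Lemma \ref{moments}(b), with $d=2J$ and $M=n^{1/4}$, verifies the hypothesis of Lemma \ref{channel}. By Markov's inequality, \eqref{received} fails with probability $O(J^4n^{-1/4})$.
\end{proof}

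\subsection{Proof of Theorem \ref{main}(ii)}
We use the following consequence of the theory of algebraic-geometry codes. It is proved in Guruswami's appendix to \cite{Sh}.

\begin{thm}\label{codes}
There is a constant $0<\zeta<1/2$ and an explicit sequence of binary linear codes, of lengths $m\to\infty$ with bounded ratios between consecutive lengths, such that each code has dual distance at least $\zeta m$ and can be decoded from up to $\zeta m$ errors in time $m^{O(1)}$.
\end{thm}

Holmgren and Wein \cite{HW} used these codes to show that the Low-Degree Hypothesis fails without a symmetry assumption. We borrow their idea but write the codeword in the traces, so that the resulting law has the full conjugation symmetry.

\textbf{Case 1: $\eps^{-1}>\log n$.} Here $D_*\le2\eps^{-2}$. Choose a code from Theorem \ref{codes} whose length satisfies $\eps^{-1}\ll m\le\zeta^2/(16\eps)$. Draw $(g_k)_{k\le4J}$ from $\gamma$, and independently a uniform codeword $w$. Let $\pi$ be the law of
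$$y_k=\begin{cases}(-1)^{w_{k-m}}|g_k|&\text{if }m<k\le2m,\\ g_k&\text{otherwise.}\end{cases}$$
A character of $\mathbb F_2^m$ averages to zero over the code unless it belongs to the dual code. So any set of fewer than $\zeta m$ bits of $w$ is uniformly distributed. A monomial of weight at most $\zeta m^2$ involves fewer than $\zeta m$ of the indices in $(m,2m]$. Hence Proposition \ref{transfer} applies with $D=\lfloor\zeta m^2/2\rfloor\gg D_*$.

The test computes $\tau_{m+1},\dots,\tau_{2m}$, records their signs as a binary word, and runs the decoder. It accepts if it finds a codeword within distance $\zeta m/2$ of that word.

Consider first $T_\eps P$. The conditioning on $\mathcal K$ changes probabilities by $o(1)$, so we ignore it. Each $e^{-k\eps}y_k+Z_k$ is a centered Gaussian of variance at least one. With probability $1-O(Jn^{-1/4})$ they all exceed $n^{-1/4}$ in absolute value. By \eqref{received} they then have the signs that the test reads. These signs differ from those of the $y_k$ independently, with probabilities
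$$\frac{\arccos(e^{-k\eps})}\pi\le\frac{\sqrt{2k\eps}}\pi\le\frac\zeta4\qquad(m<k\le2m).$$
Since $m\to\infty$, the test accepts with probability $1-o(1)$.

Now consider $Q$. Apply Lemma \ref{channel} to the stationary process, with $s=\log n$ and $M=J$. By the same argument, with probability $1-o(1)$ the signs are those of the independent variables $Z_k$, which form a uniform word. The Hamming balls of radius $\zeta m$ about the codewords are disjoint. The proportion of accepted words is therefore at most
$$\sum_{i\le\zeta m/2}\binom mi\Big/\sum_{i\le\zeta m}\binom mi=o(1).$$

\textbf{Case 2: $\eps^{-1}\le\log n$.} Here $D_*\le2\eps^{-1}\log n$. Put $k=\lceil(\log n)/(10\eps)\rceil$. Let $\pi$ be $\gamma$ with its $k$th coordinate shifted by $n^{1/5}$. Proposition \ref{transfer} applies with $D=\lfloor(k-1)/2\rfloor\gg D_*$.

The test accepts if $\tau_k>n^{1/20}$. Since $e^{-k\eps}n^{1/5}\gg n^{1/10}$ and $k\le J$, it accepts with probability $1-o(1)$ under $T_\eps P$, by \eqref{received}. By Lemma \ref{moments}(a) it accepts with probability $o(1)$ under $Q$. \qed

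\section{Concluding Remarks}

Theorem \ref{main} determines the critical degree only up to constant factors. When $\eps=o(1/\log n)$, one may ask whether it is asymptotic to a constant multiple of $\eps^{-2}$, and whether the constant changes if tests must run in polynomial time.

We have not optimized the exponent $1/500$, and we prove nothing for smaller noise. We expect that a new argument is needed below $\eps=n^{-1/3}$, where the relevant Chebyshev polynomials become sensitive to individual eigenvalues at the edge. It would be interesting to know whether the order $\eps^{-2}$ persists down to the local relaxation time $1/n$.

Finally, the proof of (i) uses the fact that under Gaussian noise the eigenvalues form a Markov process. It does not apply to adjacency matrices of graphs with resampled edges.

\appendix

\section{Estimates for the generator}\label{appA}

Let $N=\sum_kk\tau_k\partial_k$, which multiplies a monomial by its weight. By \eqref{split}, the operator $L+N$ strictly lowers the weight.

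\subsection{Proof of Lemma \ref{moments}}
For $M,w\ge1$, let $\|F\|_{M,w}$ be the number obtained by replacing each coefficient of $F$ by its absolute value and each $\tau_k$ by $Mw^k$. This norm is submultiplicative, and
$$\|S_a\|_{M,w}\ll aMw^a,\quad\|R_k\|_{M,w}\ll k^3M^2w^k,\quad\|S_{jk}\|_{M,w}\ll(j+k)^2Mw^{j+k}.$$
Hence \eqref{split} gives, for a monomial $\omega$ of weight $r$,
\begin{equation}\label{l1}
\|(L+N)\omega\|_{M,w}\le\Big(\frac{2r^2}{M^2}+O\Big(\frac{r^4M}n\Big)\Big)\|\omega\|_{M,w}.
\end{equation}

For (a), take $w=1$ and $M=2\sqrt{kq}$. If $1\le r\le kq\le n^{1/4}$, the factor in \eqref{l1} is at most $r$. Stationarity gives $r\,\E_Q\omega=\E_Q(L+N)\omega$. By induction on $r$ we get $|\E_Q\omega|\le\|\omega\|_{M,1}$. Now take $\omega=\tau_k^q$.

For (b), the factor in \eqref{l1} is $O(1)$ on $\cP_{2d}$, uniformly in $w$. The polynomial $F_s=e^{sN}e^{sL}\tau_k^2$ satisfies
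$$F_s'=e^{sN}(L+N)e^{-sN}F_s.$$
Since $\|e^{sN}F\|_{M,1}=\|F\|_{M,e^s}$, Gronwall's inequality gives $\|e^{sL}\tau_k^2\|_{M,e^s}\ll M^2$ for $s\le1$. Evaluating $e^{sL}\tau_k^2$ at $A$ proves the claim. \qed

\subsection{Proof of Lemma \ref{gram}}
Put $\eta=J^{10}/n$. The Hermite basis shows that, for $k\le J$, both $\partial_k$ and multiplication by $\tau_k$ have $L^2(\gamma)$ norm $O(\sqrt J)$ on $\cP_J$. On this space $nL_1$ is a sum of $O(J^4)$ products of at most three such operators, with coefficients $O(J^2)$. So $L_1$ has norm $O(J^8/n)$.

Let $d\le J$. Since $L+N$ lowers the weight, $\prod_{r=0}^d(L+r)=0$ on $\cP_d$. Every $F\in\cP_d$ is thus a sum of $F_r\in\cP_d$ with $LF_r=-rF_r$, and $F_0$ is the constant $\E_QF$. Let $F_r^0$ be the corresponding components for $L_0$. They are orthogonal in $L^2(\gamma)$, and $F_0^0=\E_\gamma F$. Integrating the resolvents around circles of radius $1/2$ gives
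$$\|F_r-F_r^0\|_\gamma\ll(J^8/n)\|F\|_\gamma.$$
The case $r=0$ is the assertion about means. We also have
\begin{equation}\label{orth}
\sum_r\|F_r\|_\gamma^2=(1+O(\eta))\|F\|_\gamma^2,\qquad\sum_r\|F_r\|_Q^2=\|F\|_Q^2,
\end{equation}
the latter because $L$ is self-adjoint in $L^2(Q)$.

For $r\ge1$, integration by parts and \eqref{gen} give
$$r\|F_r\|_Q^2=\sum_k\frac{2k^2}\beta\|\partial_kF_r\|_Q^2+\frac2{\beta n}\sum_{j,k}jk\,\E_Q[S_{jk}\,\partial_jF_r\,\partial_kF_r].$$
Gaussian hypercontractivity states that $\|f\|_p\le(p-1)^{\deg f/2}\|f\|_2$ for $p\ge2$. So the $L^{2+1/J}(Q)$ norm of $\partial_kF_r$ is at most $2\|\partial_kF_r\|_Q$. By Lemma \ref{moments}(a), the $L^{2J+1}(Q)$ norm of $S_{jk}$ is $O(J^3)$. By the H\"older and Cauchy--Schwarz inequalities, the second sum is $O(J^4/n)$ times the first. On the other hand,
$$\sum_k\frac{2k^2}\beta\|\partial_kF_r\|_\gamma^2=-\langle L_0F_r,F_r\rangle_\gamma=(r+O(\eta))\|F_r\|_\gamma^2.$$

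Let $\alpha_d$ be the least number such that $\|F\|_Q^2/\|F\|_\gamma^2\in[1/\alpha_d,\alpha_d]$ for all nonzero $F\in\cP_d$. Then $\alpha_0=1$. Since $\partial_kF_r\in\cP_{d-1}$, the last two displays and \eqref{orth} give $\alpha_d\le(1+O(\eta))\alpha_{d-1}$. Thus $\alpha_J=1+O(J\eta)\le4$. \qed

\section{The Dirichlet form for regular spectra}\label{appB}

This appendix proves Lemma \ref{dirichlet}. Put $h=J^{-6}$, and let $I_1,\dots,I_n$ be the intervals from the proof of Lemma \ref{realize}.

\textbf{Step 1: location of the points.} We show that a regular spectrum satisfies
\begin{equation}\label{rigid}
|\lambda_i-x|\le h\qquad(x\in I_i).
\end{equation}
This gives the first two assertions of the lemma.

As in \eqref{outliers}, $|z_i|^K\le4n$. Moving each $\lambda_i$ to the nearest point $2\cos\vartheta_i$ of $[-2,2]$ therefore changes $C_k(\lambda_i)$ by $O(K^{-1}\log^2n)$ for $1\le k\le\sqrt K$. For these $k$, the Fourier coefficients of the empirical measure of the angles $\pm\vartheta_i$ differ from those of $\pi^{-1}\sin^2\vartheta\,d\vartheta$ by $O(K^{-1}\log^2n+K^2/n)$.

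We use the Erd\H os--Tur\'an inequality in the following form, which follows from Selberg's majorants and minorants \cite[Ch.~1]{Mo}. If two probability measures on the circle have Fourier coefficients differing by $a_k$, and one has bounded density, then their masses on any arc differ by $O(1/m+\sum_{k\le m}|a_k|/k)$ for every $m\ge1$. Here this bound is $O(K^{-1/2})$.

A subinterval of $[-2,2]$ of length $l$ has $\sigma$-measure $\gg l^{3/2}$. Hence $|\lambda_i-x|\ll K^{-1/3}\ll J^{-8}$ for $x\in I_i$, which proves \eqref{rigid}.

\textbf{Step 2: high modes.} Let $\chi$ be the function equal to $nu_i$ on $I_i$, and write $\chi=\sum_{k\ge0}\chi_kU_k$. Then $\sum\chi_k^2=V$. By \eqref{rigid},
$$\mathcal E\ge\iint\frac{(\chi(x)-\chi(y))^2}{(|x-y|+2h)^2}\,d\sigma(x)\,d\sigma(y).$$
Put $r=1-\sqrt h$. Summing geometric series gives, for $x,y\in[-2,2]$,
$$p(x,y):=\sum_{k\ge0}r^kU_k(x)U_k(y)=\frac{1-r^2}{r^2(x-y)^2+(1-r)^2\big((1+r)^2-rxy\big)}.$$
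The denominator is at least $(x-y)^2/4+h^2$. So $0\le p(x,y)\le16\sqrt h\,(|x-y|+2h)^{-2}$. Also
$$\iint(\chi(x)-\chi(y))^2p(x,y)\,d\sigma\,d\sigma=2\sum_k(1-r^k)\chi_k^2,$$
and $1-r^k\ge J\sqrt h/2$ for $k\ge J$. Therefore
\begin{equation}\label{high}
\mathcal E\ge\frac J{16}\sum_{k\ge J}\chi_k^2.
\end{equation}

\textbf{Step 3: low modes.} Let $1\le k\le J$. By the mean value theorem, $\Delta_k=k\sum_iu_iU_{k-1}(\xi_i)$ with $\xi_i$ between $\lambda_i$ and $\mu_i$. By \eqref{rigid}, $U_{k-1}(\xi_i)=U_{k-1}(x)+O(hJ^3)$ for $x\in I_i$. Thus
$$\chi_{k-1}=\Delta_k/k+O(hJ^3\sqrt V),$$
and so
$$\sum_{k<J}\chi_k^2\le2W+O(h^2J^7V)\le2W+V/2.$$
Together with \eqref{high} this gives $\mathcal E\ge(J/32)(V-4W)$. \qed

\end{document}
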